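\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal base for Gaussian chaos]{The optimal base in reverse H\"older inequalities for Gaussian chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $d$-homogeneous Gaussian chaos satisfies
\[
\|f\|_2\le 2^{d/2}\|f\|_1 .
\]
The base $\sqrt2$ is optimal; the best previous bound was $e^{d/2}$. More generally, we determine the optimal base in $\|f\|_q\le C^d\|f\|_p$ for all $q\ge2$ and $0<p\le q$. The main tool is an extension of the sharp Hausdorff--Young inequality to the region $0<p<2\le q$, $\frac1p+\frac1q\ge1$. In it, the $L^p$ norm is replaced by a geometric mean of the $L^p$ norms of all fractional Fourier transforms, and the standard Gaussian remains extremal. Applications include lower bounds for products of arbitrarily correlated chaoses and dimension-free estimates for spherical harmonics.
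\end{abstract}

\maketitle

\section{Introduction}

All moments of a Gaussian chaos are comparable, with constants independent of the dimension. If $f$ is a linear combination of Hermite polynomials of degree exactly $d$, in any number of variables, then
\begin{equation}\label{problem}
\|f\|_q\le C^d\|f\|_p,\qquad 0<p\le q<\infty,
\end{equation}
where $C$ depends only on $p$ and $q$. The problem is to find the smallest base $C$. For $p\ge2$, Nelson's hypercontractivity \cite{Nelson} gives $C^2=\frac{q-1}{p-1}$, and this is optimal by the work of Larsson-Cohn \cite{LC}.

The basic case $p=1$, $q=2$ is different, because hypercontractivity gives no gain of integrability from $L^1$. Extrapolating from larger exponents, real hypercontractivity gives $\|f\|_2\le e^d\|f\|_1$; see \cite[Theorem 5.10]{JansonBook}. Ivanisvili and Tkocz \cite{IT} lowered the constant to $e^{d/2}$ by using Beckner's complex hypercontractivity \cite{Beckner}, and observed that other complex parameters give nothing more. They worked with Rademacher chaoses, of which Gaussian chaoses are a limiting case. They recorded the belief that the right constant is $2^{d/2}$, and asked for the sharp constants, even asymptotically in $d$, for the exponents they could not treat. The bound $e^{d/2}$ is quoted as the best one known for Gaussian chaoses by Ivanisvili and Kalantzopoulos \cite{IK}; see also \cite{IX}. We determine the optimal base in Gauss space whenever $q\ge2$.

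\medskip
\noindent\textbf{Averaging over the circle.}
For a homogeneous chaos $f$, the Mehler transforms $T_\zeta f$ with $|\zeta|=1$ all have the same $L^p$ norm. Hypercontractivity uses one value of $\zeta$ at a time. Theorem~\ref{circle} uses all of them at once: it bounds an $L^q$ norm by a geometric mean of the norms $\|T_\zeta f\|_p$. It reduces to Beckner's inequality when $q$ is conjugate to $p$, but it remains sharp off the conjugate line, including at $p=1$ and for $p<1$.

The mechanism is easiest to see for $p=1$, $q=2$. Let $X,Y$ be independent standard Gaussian vectors and $X_\theta=X\cos\theta+Y\sin\theta$. Then $f(X_\theta)f(X_{\theta+\pi/2})$ is a trigonometric polynomial in $\theta$. Its two factors are independent, so its expected modulus is $\|f\|_1^2$. Its leading coefficient has expected modulus $2^{-d}\|f\|_2^2$, and a coefficient cannot exceed the mean modulus. In the general case, independence is replaced by the Brascamp--Lieb inequality, the bound on the coefficient is replaced by Jensen's formula, and Beckner's inequality is applied twice.

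Each ingredient has a history. The rotation $X_\theta$ goes back to Maurey and Pisier \cite{Pisier}, and was applied to polynomials in \cite{Kane,EI}. Geometric means against harmonic measure underlie the interpolation of families of Banach spaces \cite{CCRSW}. For holomorphic chaoses, \eqref{problem} holds with $C^2=q/p$ by Janson's strong hypercontractivity \cite{Janson83}, and our treatment of $p<1$ uses its log-subharmonic mechanism; see \cite{GKL}. The entropy form of the Brascamp--Lieb inequality is due to Carlen and Cordero-Erausquin \cite{CCE}. Versions of that inequality with a continuum of functions appear in \cite{Barthe04,LH}.

\section{Main results}

\noindent\textbf{Notation.}
We write $\gamma$ for the standard Gaussian measure, and $\|f\|_p=(\int|f|^p\dd\gamma)^{1/p}$ for $0<p<\infty$. Norms with respect to Lebesgue measure are written $\|g\|_{L^p}$. For $p>1$, $p'$ is the conjugate exponent. Polynomials are complex valued unless stated otherwise. The Hermite polynomials on $\R^n$ are
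\[
H_\beta(x)=\partial_t^\beta\exp\bigl(t\cdot x-\tfrac12t\cdot t\bigr)\big|_{t=0},
\]
where the dot product is bilinear. For a polynomial $f=\sum c_\beta H_\beta$ and $z\in\C$, set
\[
P_df=\sum_{|\beta|=d}c_\beta H_\beta,\qquad T_zf=\sum_d z^dP_df .
\]
We call $f$ a \emph{$d$-homogeneous Gaussian chaos} if $f=P_df$.

\begin{theorem}[optimal base]\label{base}
Let $2\le q<\infty$ and $0<p\le q$, and define $C_{p,q}>0$ by
\[
C_{p,q}^2=
\begin{cases}
q/p, & p<2,\ \ \frac1p+\frac1q\ge1,\\[2pt]
q-1, & p\le 2,\ \ \frac1p+\frac1q\le1,\\[2pt]
(q-1)/(p-1), & p\ge2 .
\end{cases}
\]
Every $d$-homogeneous Gaussian chaos $f$, in any dimension, satisfies
\begin{equation}\label{baseineq}
\|f\|_q\le C_{p,q}^{\,d}\,\|f\|_p .
\end{equation}
The factor $C_{p,q}^{\,d}$ cannot be replaced by $AC^d$ with $C<C_{p,q}$ and $A$ independent of $d$, even for real chaoses on $\R^2$.
\end{theorem}

The second and third cases are known \cite{IT,LC}; the first is new. It contains
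\[
\|f\|_2\le 2^{d/2}\|f\|_1
\qquad\text{and, for all } q\ge2,\qquad
\|f\|_q\le q^{d/2}\|f\|_1 .
\]
Throughout the first case, \eqref{baseineq} is sharp up to a factor of order $d^{\frac12(\frac1p-\frac1q)}$.

\subsection{The leading part of a polynomial}
For arbitrary polynomials of degree $d$, the base in the $L^1$--$L^2$ comparison is at least $\sqrt3$; see \cite{IX}. The base $\sqrt2$ nevertheless controls the leading part of every polynomial.

\begin{theorem}[leading part]\label{top}
Let $0<p\le2$. Every polynomial $F$ of degree at most $d$ satisfies
\begin{equation}\label{topineq}
\|P_dF\|_2\le(2/p)^{d/2}\|F\|_p .
\end{equation}
If $F$ is real and $d\ge1$, then
\begin{equation}\label{topreal}
\|P_dF\|_2\le\tfrac{\sqrt\pi}{2}\,2^{d/2}\|F\|_1 .
\end{equation}
\end{theorem}

Linear forms give equality in \eqref{topreal} for $d=1$. Since $\sqrt\pi/2<1$, this inequality also yields the bound predicted in \cite{IT} for Rademacher chaoses with small influences.

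\begin{theorem}[Rademacher chaoses with small influences]\label{cube}
For every $d\ge1$ there is $\delta_d>0$ with the following property. Let $f(x)=\sum_{|S|=d}a_S\prod_{j\in S}x_j$ have real coefficients, and suppose that $\sum_{S\ni j}a_S^2\le\delta_d\sum_Sa_S^2$ for every $j$. If $\varepsilon$ is uniform on $\{-1,1\}^n$, then
\[
\bigl(\E f(\varepsilon)^2\bigr)^{1/2}\le2^{d/2}\,\E|f(\varepsilon)| .
\]
\end{theorem}

\subsection{Correlated chaoses}
Let $\xi=(\xi_1,\dots,\xi_m)$ be a Gaussian vector in which each $\xi_j$ is standard normal in $\R^{k_j}$. Its covariance matrix may be singular. Denote its extreme eigenvalues by $\lambda_{\min}$ and $\lambda_{\max}$. The moment comparisons for products of chaoses in \cite[Theorems 8 and 12]{IK} have constants that blow up as $p$ decreases to $1/\lambda_{\min}$. The next estimate does not involve $\lambda_{\min}$.

\begin{theorem}[products of correlated chaoses]\label{products}
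Let $f_j$ be a $d_j$-homogeneous Gaussian chaos on $\R^{k_j}$, and let $d=\sum d_j$. For $0<p\le2\le q<\infty$,
\[
\Bigl(\frac p2\Bigr)^{d/2}\prod_j\|f_j\|_2
\le\Bigl\|\prod_jf_j(\xi_j)\Bigr\|_p
\le\Bigl\|\prod_jf_j(\xi_j)\Bigr\|_q
\le(q\lambda_{\max}-1)^{d/2}\prod_j\|f_j\|_2 .
\]
\end{theorem}

The new inequality is the first one, and its base is optimal already for $m=1$. Its case $p=2$ is due to Malicet, Nourdin, Peccati and Poly \cite{MNPP}.

\subsection{Spherical harmonics}
On a sphere of fixed dimension, ratios of norms of spherical harmonics were studied in \cite{Sogge,DFT}. Dimension-free bounds go back to \cite{Duo}. The next theorem shows that the harmonic $Q_d(x)=(x_1+ix_2)^d$ is almost extremal in all dimensions simultaneously.

\begin{theorem}[spherical harmonics]\label{sphere}
Let $0<p<2\le q<\infty$ and $\frac1p+\frac1q\ge1$. There is a constant $K$, depending only on $p$ and $q$, such that every nonzero spherical harmonic $h$ of degree $d\ge1$ on $S^{n-1}$, $n\ge2$, satisfies
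\[
\frac{\|h\|_{L^q(S^{n-1})}}{\|h\|_{L^p(S^{n-1})}}
\le K\,d^{\frac12(\frac1p-\frac1q)}\,
\frac{\|Q_d\|_{L^q(S^{n-1})}}{\|Q_d\|_{L^p(S^{n-1})}} .
\]
\end{theorem}

\subsection{The Hausdorff--Young inequality over the circle}
The general result extends the following form of the sharp Hausdorff--Young inequality.

\begin{atheorem}[Beckner \cite{Beckner}]\label{beckner}
If $1<p\le2$, then $\|T_{i\sqrt{p-1}}f\|_{p'}\le\|f\|_p$ for every polynomial $f$ on $\R^n$.
\end{atheorem}

For $0\le\mu<1$, let
\[
\mathrm d\omega_\mu(\theta)=\frac{1-\mu^2}{|e^{i\theta}-\mu|^2}\,\frac{\mathrm d\theta}{2\pi},
\qquad 0\le\theta<2\pi,
\]
be the harmonic measure of the unit disc at $\mu$. Let $\omega_1$ be the unit mass at $\theta=0$. We shall assume that
\begin{equation}\label{range}
0<p<2\le q<\infty,\qquad \frac1p+\frac1q\ge1,\qquad
\mu=\sqrt{\frac{p(q-2)}{q(2-p)}} .
\end{equation}
Then $0\le\mu\le1$. We have $\mu=0$ exactly when $q=2$, and $\mu=1$ exactly when $\frac1p+\frac1q=1$.

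\begin{theorem}[complex hypercontractivity over the circle]\label{circle}
Assume \eqref{range}. Let $f_\zeta(x)$ be a polynomial in $(\zeta,x)\in\C\times\R^n$. Then
\begin{equation}\label{circleineq}
\bigl\|T_{i\sqrt{p/q}}\,f_\mu\bigr\|_q
\le\exp\int\log\bigl\|T_{e^{i\theta}}f_{e^{i\theta}}\bigr\|_p\dd\omega_\mu(\theta).
\end{equation}
\end{theorem}

Theorem~\ref{base} uses only families that do not depend on $\zeta$. The dependence on $\zeta$ is needed for Theorems~\ref{top} and~\ref{fourier}.

\begin{remark}
The parameters are dictated by the exponentials $f(x)=e^{v\cdot x-v\cdot v/2}$, $v\in\C^n$. For these,
\[
\log\|T_zf\|_r=\tfrac r4|zv|^2+\tfrac{r-2}4\,\Re(z^2\,v\cdot v).
\]
Since $\int e^{2i\theta}\dd\omega_\mu=\mu^2$, the two sides of \eqref{circleineq} agree for every $v$.
\end{remark}

To state the result for the Fourier transform $\widehat g(y)=(2\pi)^{-n/2}\int g(x)e^{-ix\cdot y}\dd x$, recall the fractional Fourier transforms. For a polynomial $h$ they are given by
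\begin{equation}\label{frft}
g(x)=h(\sqrt2\,x)\,e^{-|x|^2/2},\qquad
\mathcal F_\theta g(x)=(T_{e^{i\theta}}h)(\sqrt2\,x)\,e^{-|x|^2/2}.
\end{equation}
Thus $\mathcal F_0g=g$ and $\mathcal F_{\pi/2}g(y)=\widehat g(-y)$.

\begin{theorem}[Hausdorff--Young inequality off the conjugate line]\label{fourier}
Assume \eqref{range}. For every $g$ of the form \eqref{frft},
\[
\|\widehat g\|_{L^q}\le
\frac{(p/2\pi)^{n/2p}}{(q/2\pi)^{n/2q}}\,
\exp\int\log\|\mathcal F_\theta g\|_{L^p}\dd\omega_\mu(\theta).
\]
Equality holds for $g(x)=e^{-|x|^2/2}$.
\end{theorem}

For $q=p'$ this is the Babenko--Beckner inequality. For the other exponents, scaling rules out any bound of $\|\widehat g\|_{L^q}$ by $\|g\|_{L^p}$ alone.

\subsection{What is not proved}
We do not prove the bound $2^{d/2}$ for Rademacher chaoses with large influences. We also do not determine the optimal Gaussian base for $0<p<q<2$. In that range, Theorem~\ref{base} and H\"older's inequality give the upper bound $(2/p)^{\frac{q-p}{q(2-p)}}$, which improves on the base $e^{1/p-1/q}$ of \cite{IT}. The chaoses $Q_d$ give the lower bound $\sqrt{q/p}$.

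\subsection{Organization of the paper}
Section~\ref{mainproof} proves Theorem~\ref{circle}. Section~\ref{consequences} proves the remaining theorems. The proof of \eqref{topreal} given there is independent of the rest and may be read first.

\section{\textbf{Proof of Theorem~\ref{circle}}}\label{mainproof}

We first fix notation for entropy. If a random vector $X$ has density $\rho$ with respect to $\gamma$, let $D(X)=\int\rho\log\rho\dd\gamma\ge0$. If there is no density, let $D(X)=\infty$. The functional $D$ is convex and weakly lower semicontinuous in the law of $X$, and it is invariant under orthogonal maps. The conditional entropy $D(Y\mid X)$ is the average of $D$ over the conditional laws of $Y$ given $X$, so that
\[
D(X,Y)=D(X)+D(Y\mid X).
\]
Jensen's inequality gives
\begin{equation}\label{gibbs}
\E\log h(X)\le\log\int h\dd\gamma+D(X)
\end{equation}
for integrable $h\ge0$ and $D(X)<\infty$. In particular, $D(X)<\infty$ implies $\E|X|^2<\infty$. Every logarithm integrated below is bounded above by an integrable function, which justifies the uses of Fubini's theorem.

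Besides Theorem~\ref{beckner}, we use two classical results.

\begin{atheorem}[geometric Brascamp--Lieb inequality \cite{Ball,Barthe98}; see \cite{CDP}]\label{BL}
Let $A_j:\R^N\to\R^{k_j}$ be finitely many linear maps with $A_jA_j^T=\mathrm{Id}$, and let $c_j>0$ satisfy $\sum c_jA_j^TA_j\le\mathrm{Id}$. For measurable $h_j\ge0$,
\[
\int\prod_jh_j(A_jx)^{c_j}\dd\gamma(x)\le\prod_j\Bigl(\int h_j\dd\gamma\Bigr)^{c_j}.
\]
\end{atheorem}

\begin{atheorem}[decay of entropy \cite{Gross}; see {\cite[Theorem 5.2.1]{BGL}}]\label{decay}
If $Z$ is standard normal and independent of $X$, and $0<t\le1$, then
\[
D(\sqrt t\,X+\sqrt{1-t}\,Z)\le t\,D(X).
\]
\end{atheorem}

For a function $G(x,y)$ on $\R^n\times\R^n$, put
\[
\|G\|_{L^r_xL^s_y}=\bigl\|\,x\mapsto\|G(x,\cdot)\|_s\bigr\|_r ,
\]
and define $\|G\|_{L^r_yL^s_x}$ symmetrically. Both integrations are Gaussian. We also write
\[
x_\theta=x\cos\theta+y\sin\theta,\qquad y_\theta=y\cos\theta-x\sin\theta,\qquad
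\kappa=\frac{1+\mu^2}{2}.
\]

We extend a polynomial $f$ to a polynomial $U_f(w,\tau)$ on $\C^n\times\C$. The extension is linear in $f$ and is given on the Hermite basis by
\[
U_{H_\beta}(w,\tau)=\partial_t^\beta\exp\bigl(t\cdot w-\tfrac\tau2\,t\cdot t\bigr)\big|_{t=0}.
\]
Thus $U_f(x,1)=f(x)$. Rescaling $t$ gives
\begin{equation}\label{scale}
U_{T_zf}(w,\tau)=U_f(zw,z^2\tau).
\end{equation}
As a power series in $t$, the function $\exp(t\cdot y-\frac12t\cdot t)$ is sent by $T_z$ to the same function with $zt$ in place of $t$. It follows that, for $v\in\C^n$ and $c,\tau,z\in\C$,
\begin{equation}\label{mehler}
T_z\bigl[U_f(v+c\,\cdot\,,\tau)\bigr](y)=U_f\bigl(v+czy,\ \tau-c^2(1-z^2)\bigr).
\end{equation}
For $a,b\ge0$, define
\[
W_{a,b}f(x,y)=U_f(ax+iby,\ a^2-b^2),\qquad x,y\in\R^n .
\]

The first proposition compares mixed norms of $W_{a,b}f$ with ordinary Gaussian norms, in both directions.

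\begin{proposition}\label{mixed}
Let $f$ be a polynomial.
\begin{enumerate}
\item[(i)] If $1<p\le2$, $a=1/\sqrt p$ and $b=(p-1)/\sqrt p$, then
\[
\|W_{a,b}f\|_{L^p_xL^{p'}_y}\le\|f\|_p .
\]
\item[(ii)] If $q\ge2$, $a,b>0$ and $\sigma=\sqrt{(q'-1)a^2+b^2}$, then
\[
\|T_{i\sigma}f\|_q\le\|W_{a,b}f\|_{L^q_yL^{q'}_x}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $c=\sqrt{1-a^2}$ and $z=i\sqrt{p-1}$. Then $cz=ib$ and
\[
1-c^2(1-z^2)=2-p=a^2-b^2 .
\]
By \eqref{mehler}, applying $T_z$ in the variable $y$ to $f(ax+cy)$ gives $W_{a,b}f(x,y)$. Theorem~\ref{beckner} yields
\[
\|W_{a,b}f(x,\cdot)\|_{p'}\le\|f(ax+c\,\cdot)\|_p
\]
for every $x$. Take the $L^p(\gamma)$ norm in $x$ and use $a^2+c^2=1$.

(ii) Let $z=i\sqrt{q'-1}$ and $u=(a\sqrt{q'-1}\,x+by)/\sigma$. By \eqref{mehler} and \eqref{scale}, applying $T_z$ in the variable $x$ to $W_{a,b}f$ gives
\[
U_f(i\sigma u,\ a^2-b^2-q'a^2)=U_f(i\sigma u,-\sigma^2)=T_{i\sigma}f(u).
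\]
For each $y$, Theorem~\ref{beckner} bounds the $L^q(\gamma)$ norm in $x$ of this function by $\|W_{a,b}f(\cdot,y)\|_{q'}$. Take the $L^q(\gamma)$ norm in $y$. The claim follows because $u$ is standard normal when $(x,y)$ is.
\end{proof}

The second proposition is a pointwise form of \eqref{circleineq}.

\begin{proposition}\label{disc}
Let $0\le\mu<1$ and $a,b\ge0$, and put
\[
a_1=\kappa a+(1-\kappa)b,\qquad b_1=(1-\kappa)a+\kappa b .
\]
Let $f_\zeta(x)$ be a polynomial in $(\zeta,x)$, and let $F_\theta=T_{e^{i\theta}}f_{e^{i\theta}}$. Then, for all $x,y\in\R^n$,
\[
\log|W_{a_1,b_1}f_\mu(x,y)|\le\int\log|W_{a,b}F_\theta(x_\theta,y_\theta)|\dd\omega_\mu(\theta).
\]
\end{proposition}

\begin{proof}
Put $w=x+iy$ and consider the polynomial
\[
R(\zeta)=U_{f_\zeta}\Bigl(\tfrac{a+b}2\,w+\tfrac{a-b}2\,\zeta^2\,\overline w,\ (a^2-b^2)\zeta^2\Bigr).
\]
At $\zeta=\mu$, the first argument is $a_1x+ib_1y$ and the second is $a_1^2-b_1^2$. Hence $R(\mu)=W_{a_1,b_1}f_\mu(x,y)$.

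At $\zeta=e^{i\theta}$ we have $\overline\zeta w=x_\theta+iy_\theta$, so the first argument is $\zeta(ax_\theta+iby_\theta)$. By \eqref{scale}, $R(e^{i\theta})=W_{a,b}F_\theta(x_\theta,y_\theta)$. The claim follows from the subharmonicity of $\log|R|$.
\end{proof}

The third proposition allows us to integrate this pointwise bound without loss.

\begin{proposition}\label{entropy}
Let $G$ be a polynomial on $\R^n\times\R^n$, and let $0<r,s<\infty$.
\begin{enumerate}
\item[(i)] If $D(X,Y)<\infty$, then
\begin{equation}\label{variational}
\E\log|G(X,Y)|\le\log\|G\|_{L^r_xL^s_y}+\tfrac1rD(X)+\tfrac1sD(Y\mid X).
\end{equation}
If $G\ne0$ and $s\le r$, equality holds for some pair with $D(X,Y)<\infty$.
\item[(ii)] If $D(X,Y)<\infty$ and $0\le\mu<1$, then
\begin{equation}\label{average}
\int D(X_\theta)\dd\omega_\mu(\theta)\le(1-\kappa)D(Y)+\kappa D(X\mid Y).
\end{equation}
\end{enumerate}
\end{proposition}

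\begin{proof}
(i) Put $m(x)=\|G(x,\cdot)\|_s$. Apply \eqref{gibbs} conditionally on $X$ with $h=|G(X,\cdot)|^s$, and then to $X$ with $h=m^r$. This gives \eqref{variational}.

For equality, let $(X,Y)$ have density $|G|^sm^{r-s}/\|m\|_r^r$ with respect to $\gamma$. This density has polynomial growth, so $D(X,Y)<\infty$. The density of $X$ is $m^r/\|m\|_r^r$, and the conditional density of $Y$ is $|G|^s/m^s$. Therefore
\[
D(X)=r\,\E\log\frac{m(X)}{\|m\|_r},\qquad
D(Y\mid X)=s\,\E\log\frac{|G(X,Y)|}{m(X)},
\]
and equality holds in \eqref{variational}.

(ii) Let $V=(X,Y)$, and let $A_j,c_j$ be as in Theorem~\ref{BL}. Take $h_j$ to be the density of $A_jV$. Then \eqref{gibbs} and Theorem~\ref{BL} give the subadditivity inequality of \cite{CCE}:
\begin{equation}\label{subadd}
\sum_jc_jD(A_jV)=\E\log\prod_jh_j(A_jV)^{c_j}\le D(V).
\end{equation}
Since $\int e^{2i\theta}\dd\omega_\mu=\mu^2$, we have
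\[
\int\cos^2\theta\dd\omega_\mu=\kappa,\qquad
\int\sin\theta\cos\theta\dd\omega_\mu=0 .
\]
The function $\theta\mapsto D(X_\theta)$ is lower semicontinuous and takes values in $[0,D(V)]$. The mean of a bounded Borel map into $\R^3$ lies in the convex hull of its range. Hence there is a finitely supported probability measure $\sum\pi_j\delta_{\theta_j}$ that gives the same integrals as $\omega_\mu$ to
\[
\cos^2\theta,\qquad \sin\theta\cos\theta,\qquad D(X_\theta).
\]
For this measure,
\[
\sum_j\pi_j|x_{\theta_j}|^2+(2\kappa-1)|y|^2=\kappa\bigl(|x|^2+|y|^2\bigr),
\]
and $2\kappa-1=\mu^2\ge0$. Apply \eqref{subadd} to the maps $(x,y)\mapsto x_{\theta_j}$ with weights $\pi_j/\kappa$, together with $(x,y)\mapsto y$ with weight $(2\kappa-1)/\kappa$, omitting zero weights. We obtain
\[
\int D(X_\theta)\dd\omega_\mu+(2\kappa-1)D(Y)\le\kappa D(X,Y).
\]
By the chain rule, this is \eqref{average}.
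\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
If $\mu=1$, then $q=p'$ and $p/q=p-1$, so the assertion is Theorem~\ref{beckner}. We may therefore assume $\mu<1$, and also $f_\mu\ne0$. Put
\[
F_\theta=T_{e^{i\theta}}f_{e^{i\theta}},\qquad
J=\int\log\|F_\theta\|_p\dd\omega_\mu(\theta).
\]
The definition of $\mu$ gives
\begin{equation}\label{kappa}
\Bigl(\frac2p-1\Bigr)\kappa=\frac1p-\frac1q,\qquad
\Bigl(\frac2p-1\Bigr)(1-\kappa)=\frac1p+\frac1q-1 .
\end{equation}

\medskip
\noindent\textbf{Step 1: reduction to an entropy inequality.}
In each of the next two steps we choose $a_0,b_0>0$ such that
\begin{equation}\label{variance}
(q'-1)a_0^2+b_0^2=p/q .
\end{equation}
Set $G=W_{a_0,b_0}f_\mu$. By Proposition~\ref{mixed}(ii),
\[
0<\|T_{i\sqrt{p/q}}f_\mu\|_q\le\|G\|_{L^q_yL^{q'}_x}.
\]
Since $q'\le q$, Proposition~\ref{entropy}(i), with the two variables interchanged, provides a pair $(X,Y)$ with $D(X,Y)<\infty$ and
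\[
\log\|G\|_{L^q_yL^{q'}_x}=\E\log|G(X,Y)|-\tfrac1qD(Y)-\tfrac1{q'}D(X\mid Y).
\]
It is thus enough to prove
\begin{equation}\label{goal}
\E\log|G(X,Y)|\le J+\tfrac1qD(Y)+\tfrac1{q'}D(X\mid Y).
\end{equation}

\medskip
\noindent\textbf{Step 2: the case $1<p<2$.}
Use Proposition~\ref{disc} with $a=1/\sqrt p$ and $b=(p-1)/\sqrt p$. By \eqref{kappa},
\[
a_1=\frac{p-1+(2-p)\kappa}{\sqrt p}=\frac{\sqrt p}{q'},\qquad
b_1=a+b-a_1=\frac{\sqrt p}{q}.
\]
Take $a_0=a_1$ and $b_0=b_1$. Then \eqref{variance} holds, because $\frac1{qq'}+\frac1{q^2}=\frac1q$.

Apply Proposition~\ref{disc}, then \eqref{variational} to each pair $(X_\theta,Y_\theta)$, and then Proposition~\ref{mixed}(i). Since $D(X_\theta,Y_\theta)=D(X,Y)$, we get
\begin{align*}
\E\log|G(X,Y)|
&\le\int\E\log|W_{a,b}F_\theta(X_\theta,Y_\theta)|\dd\omega_\mu\\
&\le J+\int\Bigl(\frac1pD(X_\theta)+\frac1{p'}D(Y_\theta\mid X_\theta)\Bigr)\dd\omega_\mu\\
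&=J+\frac1{p'}D(X,Y)+\Bigl(\frac2p-1\Bigr)\int D(X_\theta)\dd\omega_\mu .
\end{align*}
By \eqref{average} and \eqref{kappa}, the last expression is at most
\[
J+\Bigl(\frac1{p'}+\frac1p+\frac1q-1\Bigr)D(Y)
+\Bigl(\frac1{p'}+\frac1p-\frac1q\Bigr)D(X\mid Y).
\]
This is the right side of \eqref{goal}.

\medskip
\noindent\textbf{Step 3: the case $0<p\le1$.}
Now use Proposition~\ref{disc} with $a=1$ and $b=0$. Then $W_{1,0}F_\theta(x,y)=F_\theta(x)$, $a_1=\kappa$ and $b_1=1-\kappa$. Put
\[
s=\frac p{q'\kappa},\qquad t=\frac p{q(1-\kappa)},\qquad
a_0=a_1\sqrt s,\qquad b_0=b_1\sqrt t .
\]
Then $(q'-1)a_0^2=p\kappa/q$ and $b_0^2=p(1-\kappa)/q$, so \eqref{variance} holds. From \eqref{kappa},
\[
\kappa-\frac p{q'}=(1-p)(1-\kappa),\qquad
1-\kappa-\frac pq=(1-p)\kappa .
\]
Consequently $0<s,t\le1$, and
\begin{equation}\label{delta}
a_1^2-a_0^2=b_1^2-b_0^2=\delta,\qquad\text{where }\delta=(1-p)\kappa(1-\kappa)\ge0 .
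\end{equation}
In particular, $a_0^2-b_0^2=a_1^2-b_1^2=\mu^2$.

Let $Z_1,Z_2$ be standard normal vectors, independent of each other and of $(X,Y)$. Define
\[
X'=\sqrt s\,X+\sqrt{1-s}\,Z_1,\qquad Y'=\sqrt t\,Y+\sqrt{1-t}\,Z_2 .
\]
By \eqref{delta},
\[
a_1X'+ib_1Y'=a_0X+ib_0Y+\sqrt\delta\,(Z_1+iZ_2).
\]
The law of $Z_1+iZ_2$ is invariant under multiplication by unimodular scalars. The function $\log|U_{f_\mu}(\cdot,\mu^2)|$ is subharmonic on every complex line. Hence
\begin{equation}\label{smoothing}
\E\log|G(X,Y)|\le\E\log|W_{a_1,b_1}f_\mu(X',Y')| .
\end{equation}

Given $Y$, the vectors $X'$ and $Y'$ are independent. The conditional law of $X'$ given $Y'$ is therefore a mixture of its conditional laws given $Y$. Convexity of $D$ and Theorem~\ref{decay} give
\begin{equation}\label{contract}
D(X'\mid Y')\le D(X'\mid Y)\le s\,D(X\mid Y),\qquad D(Y')\le t\,D(Y).
\end{equation}
In particular, $D(X',Y')<\infty$.

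Finally, combine \eqref{smoothing} with Proposition~\ref{disc}, \eqref{gibbs}, \eqref{average} and \eqref{contract}, in this order:
\begin{align*}
\E\log|G(X,Y)|
&\le\int\E\log|F_\theta(X'_\theta)|\dd\omega_\mu
\le J+\frac1p\int D(X'_\theta)\dd\omega_\mu\\
&\le J+\frac{1-\kappa}pD(Y')+\frac\kappa pD(X'\mid Y')\\
&\le J+\frac{(1-\kappa)t}pD(Y)+\frac{\kappa s}pD(X\mid Y).
\end{align*}
By the choice of $s$ and $t$, this is \eqref{goal}.
\end{proof}

\section{\textbf{Proof of Theorems \ref{base}--\ref{sphere} and \ref{fourier}}}\label{consequences}

We record three elementary facts. First, let $F$ have degree at most $d$, and let $\ell=\sum_{|\beta|=d}c_\beta x^\beta$ be its homogeneous part of degree $d$. Then $P_dF=\sum_{|\beta|=d}c_\beta H_\beta$, so
\begin{equation}\label{fock}
\|P_dF\|_2^2=\sum_{|\beta|=d}\beta!\,|c_\beta|^2 .
\end{equation}
Second, $H_\beta=e^{-\Delta/2}x^\beta$. Hence every harmonic homogeneous polynomial of degree $d$ is a $d$-homogeneous Gaussian chaos.

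Third, this applies to $Q_d=(x_1+ix_2)^d$, for which $\|Q_d\|_r^r=2^{rd/2}\Gamma(1+rd/2)$. Stirling's formula gives
\begin{equation}\label{stirling}
\frac{\|Q_d\|_q}{\|Q_d\|_p}\asymp\Bigl(\frac qp\Bigr)^{d/2}d^{-\frac12(\frac1p-\frac1q)},
\qquad d\ge1,
\end{equation}
with implied constants depending only on $p$ and $q$.

\begin{proof}[Proof of Theorem~\ref{base}]
We have $T_zf=z^df$. In the first case, Theorem~\ref{circle} with $f_\zeta=f$ gives
\[
(p/q)^{d/2}\|f\|_q\le\|f\|_p .
\]
In the second case $p\ge q'$, and Theorem~\ref{beckner} gives
\[
\|f\|_q\le(q-1)^{d/2}\|f\|_{q'}\le(q-1)^{d/2}\|f\|_p .
\]
The third case follows from Nelson's inequality $\|T_rf\|_q\le\|f\|_p$ with $r^2=\frac{p-1}{q-1}$; see \cite{Nelson}.

For optimality in the first case, take $f=\Re Q_d$. In polar coordinates, $\|f\|_r/\|Q_d\|_r$ does not depend on $d\ge1$, so $f$ also satisfies \eqref{stirling}.

In the other two cases, take the Hermite polynomial $H_d(x_1)$. For $r\le2$ we have $\|H_d\|_r\le\|H_d\|_2=\sqrt{d!}$. For fixed $r>2$, \cite[Theorem 2.1]{LC} gives
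\[
\|H_d\|_r\asymp d^{-1/4}\sqrt{d!}\,(r-1)^{d/2}.
\]
Thus $\|H_d\|_q/\|H_d\|_p\ge c\,d^{-1/4}C_{p,q}^{\,d}$, with $c>0$ independent of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Inequality \eqref{topineq} is trivial for $p=2$. For $p<2$, put
\[
f_\zeta=\sum_{k=0}^d\zeta^{d-k}P_kF .
\]
Then $T_\zeta f_\zeta=\zeta^dF$ and $f_0=P_dF$. Theorem~\ref{circle} with $q=2$ and $\mu=0$ gives \eqref{topineq}.

We prove \eqref{topreal} directly. Let $X,Y$ be independent standard normal vectors, and put $Z=(X-iY)/2$. Then $X_\theta=Ze^{i\theta}+\overline Ze^{-i\theta}$, so
\[
R(\theta)=F(X_\theta)\,F(X_{\theta+\pi/2})
\]
is a real trigonometric polynomial of degree at most $2d$. Its coefficient of $e^{2id\theta}$ is $i^d\ell(Z)^2$, where $\ell$ is as in \eqref{fock}. Hence, for some real $\phi$,
\[
R(\theta)=2|\ell(Z)|^2\cos(2d\theta+\phi)+\text{terms of lower degree}.
\]
The function $\operatorname{sgn}\cos(2d\theta+\phi)$ is orthogonal to all terms of lower degree. Integrating against it gives
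\[
\frac4\pi|\ell(Z)|^2\le\frac1{2\pi}\int_0^{2\pi}|R(\theta)|\dd\theta .
\]
For each $\theta$, the vectors $X_\theta$ and $X_{\theta+\pi/2}$ are independent and standard normal. The expectation of the right side is therefore $\|F\|_1^2$.

The monomials $Z^\beta$ are orthogonal, with $\E|Z^\beta|^2=2^{-|\beta|}\beta!$. By \eqref{fock}, the expectation of the left side is $\frac4\pi2^{-d}\|P_dF\|_2^2$. This proves \eqref{topreal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Normalize so that $\sum a_S^2=1$. On $\R^n$, $f$ is a $d$-homogeneous Gaussian chaos of $L^2(\gamma)$ norm one. By \eqref{topreal}, a standard normal vector $X$ satisfies
\[
\E|f(X)|\ge\tfrac2{\sqrt\pi}\,2^{-d/2}.
\]
We use the invariance principle \cite{MOO} in the form of \cite[Corollary 11.68]{OD}. It states that if a multilinear polynomial $f$ of degree $d$ has variance at most one and all influences $\sum_{S\ni j}a_S^2$ are at most $\delta$, then
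\[
|\E\psi(f(\varepsilon))-\E\psi(f(X))|\le K_d\,\delta^{1/4}
\]
for every $1$-Lipschitz function $\psi$, where $K_d$ depends only on $d$. Take $\psi(t)=|t|$, and choose $\delta_d$ so that $K_d\delta_d^{1/4}\le(\frac2{\sqrt\pi}-1)2^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
Write $\xi_j=A_jX$, where $X$ is standard normal in some $\R^N$ and $A_jA_j^T=\mathrm{Id}$. The generating function of the Hermite polynomials shows that $g_j=f_j\circ A_j$ is a $d_j$-homogeneous Gaussian chaos on $\R^N$. It has the same distribution as $f_j$.

Bombieri's inequality \cite{BBEM} states that the norm $(\sum\beta!|c_\beta|^2)^{1/2}$ of a product of homogeneous polynomials is at least the product of their norms. Apply it to the leading parts of the $g_j$. By \eqref{fock},
\[
\Bigl\|P_d\prod_jg_j\Bigr\|_2\ge\prod_j\|f_j\|_2 .
\]
The first inequality now follows from \eqref{topineq}, and the second is H\"older's inequality.

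For the third, $\sum A_j^TA_j$ has the same nonzero eigenvalues as the covariance matrix of $\xi$. Theorem~\ref{BL} with $c_j=1/\lambda_{\max}$ therefore gives
\[
\Bigl\|\prod_jg_j\Bigr\|_q\le\prod_j\|f_j\|_{q\lambda_{\max}} .
\]
Since $\lambda_{\max}\ge1$, we conclude by \eqref{baseineq} with exponents $2$ and $q\lambda_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Extend $h$ to a harmonic homogeneous polynomial on $\R^n$. It is a $d$-homogeneous Gaussian chaos, so Theorem~\ref{base} and \eqref{stirling} give
\[
\frac{\|h\|_q}{\|h\|_p}\le\Bigl(\frac qp\Bigr)^{d/2}
\le K\,d^{\frac12(\frac1p-\frac1q)}\,\frac{\|Q_d\|_q}{\|Q_d\|_p}.
\]
In polar coordinates, each Gaussian norm is the corresponding spherical norm times a radial factor. The radial factors are the same for $h$ and $Q_d$, and they cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourier}]
For $g$ and $h$ as in \eqref{frft} and any $r>0$, a change of variables gives
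\begin{equation}\label{lebesgue}
\|\mathcal F_\theta g\|_{L^r}
=(2\pi/r)^{n/2r}\,\bigl\|(T_{e^{i\theta}}h)(\sqrt{2/r}\,\cdot)\bigr\|_r .
\end{equation}
Apply Theorem~\ref{circle} to
\[
f_\zeta(x)=U_h\Bigl(\sqrt{\tfrac2p}\,x,\ \tfrac2p-\bigl(\tfrac2p-1\bigr)\zeta^2\Bigr).
\]
By \eqref{mehler} and \eqref{scale},
\[
T_\zeta f_\zeta(x)=U_h\bigl(\zeta\sqrt{2/p}\,x,\ \zeta^2\bigr)=(T_\zeta h)\bigl(\sqrt{2/p}\,x\bigr).
\]
Since $(\frac2p-1)\mu^2=1-\frac2q$, the same identities give
\[
T_{i\sqrt{p/q}}f_\mu(x)=U_h\bigl(i\sqrt{2/q}\,x,\ -1\bigr)=(T_ih)\bigl(\sqrt{2/q}\,x\bigr).
\]
Substitute these two formulas into \eqref{circleineq}, and use \eqref{lebesgue} together with $\|\widehat g\|_{L^q}=\|\mathcal F_{\pi/2}g\|_{L^q}$. This gives the stated inequality. For $h=1$, both sides of \eqref{circleineq} equal one, so $g(x)=e^{-|x|^2/2}$ gives equality.
\end{proof}

\end{document}
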